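# The Dirac–Dunkl symmetry algebra of any reflection group: presentation, basis and finite-dimensional modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a complete set of quadratic relations and an explicit basis for the symmetry algebra of the Dirac–Dunkl operator, for every finite real reflection group, dimension and parameter. For $\mathbb Z_2^n$ we show that the higher rank Bannai–Ito relations are never complete, and we supply the missing ones. In dimension $n\ge4$ and for generic parameters, we prove that the finite-dimensional simple modules are exactly the spaces of Dunkl monogenics.

## 1. Setting and results

Let $W\subset O(n,\mathbb R)$ be a finite reflection group acting on $V=\mathbb C^n$. Let $\Phi_+$ be its positive roots, taken of unit length, and let $\kappa$ be a complex $W$-invariant multiplicity function. The rational Cherednik algebra $H$ is generated by $W$, $R=\mathbb C[x_1,\dots,x_n]$ and the commuting Dunkl operators $T_i$, with
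$$[T_i,x_j]=g_{ij}:=\delta_{ij}+2\sum_{\alpha\in\Phi_+}\kappa_\alpha\alpha_i\alpha_js_\alpha .$$
Filter $H$ by degree in $x$ and $T$. Then $\operatorname{gr}H=\mathbb C[x,\xi]\rtimes W$ [EG].

Let $\mathrm{Cl}$ be the complex Clifford algebra with $\{e_i,e_j\}=2\delta_{ij}$. The generators used in [DGV] are $\sqrt{-1}\,e_i$. The ordered products $e_A$, $A\subset[n]$, identify $\mathrm{Cl}$ with $\bigoplus_p\Lambda^p$, where $\Lambda^p=\Lambda^pV$. Let $\iota_i$ be contraction with $e_i$. In $H\otimes\mathrm{Cl}$ put
$$X=\sum x_ie_i,\qquad D=\sum T_ie_i,\qquad L_{ij}=x_iT_j-x_jT_i .$$
The **symmetry algebra** $\mathfrak S$ is the supercentralizer of $X$ and $D$. It is also called the Dunkl total angular momentum algebra.

Put $e_\alpha=\sum\alpha_ie_i$. The elements $\tilde s_\alpha=s_\alpha e_\alpha$ lie in $\mathfrak S$. They generate a twisted group algebra $\mathcal W$ with basis $\tilde w$ ($w\in W$), where $\tilde w$ is $w$ times a lift of $w$ to the Pin group. Put $\sigma_i=\sum_\alpha\kappa_\alpha\alpha_i\tilde s_\alpha$. For $a\in\Lambda^p$ define
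$$O(a)=\sum_{i<j}L_{ij}\,\iota_j\iota_ia+\sum_i\sigma_i\,\iota_ia+\frac{p-1}2\,a. \tag{1}$$
Write $O_A=O(e_A)$ and $O_{ij}=O(e_ie_j)$.

### Previous results

For $W=\mathbb Z_2^n$ with parameters $\mu_i$, De Bie, Genest and Vinet [DGV] found symmetries $\Gamma_A$ with $\Gamma_\emptyset=-\frac12$, $\Gamma_{\{i\}}=\mu_i$ and
$$\{\Gamma_A,\Gamma_B\}=\Gamma_{A\triangle B}+2\Gamma_{A\cap B}\Gamma_{A\cup B}+2\Gamma_{A\setminus B}\Gamma_{B\setminus A}. \tag{2}$$
These relations define the higher rank Bannai–Ito algebra $\mathcal A_n$. For $\mu_i>0$ they also constructed irreducible modules from Dunkl monogenics.

For general $W$, De Bie, Oste and Van der Jeugt [DOV] found the $O_A$ and some relations between them. Oste [Os] proved that the $O_A$ and $\mathcal W$ generate $\mathfrak S$. The centre was determined in [CDO1]. The paper [DLO] records that no presentation of $\mathfrak S$ is known. The closest result I know is due to Calvert, De Martino and Oste [CDO2], who present the even subalgebra in the undeformed case for $n=4,5$. The spinless analogue of $\mathfrak S$ was presented by Feigin and Hakobyan [FH].

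Finite-dimensional simple modules have been classified in dimension $3$, for the Bannai–Ito algebra [Hu] and for dihedral groups [DLOV]. They were studied for products of two dihedral groups in [DLO]. Howe decompositions of standard modules for the related pairs with $\mathfrak{sl}_2$ and $\mathfrak{spo}(2|2)$ are in [CD].

### New results

**Theorem 1.** For all $W,n,\kappa$, the algebra $\mathfrak S$ is generated by $\mathcal W$ and the elements $O(b)$, linear in $b\in\mathrm{Cl}$, subject only to the following relations:
$$O(1)=-\tfrac12,\qquad O(e_i)=\sigma_i,\qquad \tilde s_\alpha O(b)\tilde s_\alpha=O(e_\alpha be_\alpha); \tag{R0}$$
$$[O_{ij},O(b)]=\tfrac12O([e_ie_j,b])+\sigma_iO(e_jb)-\sigma_jO(e_ib)-O(be_i)\sigma_j+O(be_j)\sigma_i \tag{R1}$$
for $i<j$; and, for $a\in\Lambda^p$ with $p\ge3$,
$$O(a)O(b)=\sum_{i<j}O_{ij}O\big((\iota_j\iota_ia)b\big)-(p-2)\sum_i\sigma_iO\big((\iota_ia)b\big)-\tfrac{(p-1)(p-2)}4O(ab). \tag{R2}$$
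A basis of $\mathfrak S$ consists of the $\tilde w$ and the products
$$O_A\,O_{i_2j_2}\cdots O_{i_mj_m}\,\tilde w\qquad(m\ge1,\ |A|\ge2,\ w\in W). \tag{3}$$
Here $i_1<j_1$ denote the two smallest elements of $A$, and we require $i_t<j_t$, $\ i_1\le\dots\le i_m$ and $j_1\le\dots\le j_m$.

**Theorem 2.** Let $W=\mathbb Z_2^n$, $n\ge3$, $\mu\in\mathbb C^n$, and let $\mathcal B_n$ be the algebra generated by the operators $\Gamma_A$. Then $\mathfrak S\cong\mathcal B_n\otimes\mathrm{Cl}$. The surjection $\mathcal A_n\to\mathcal B_n$ is never injective. Its kernel is generated by the relations
$$\Gamma_A\Gamma_B=\sum_{\{i,j\}\subset A}\Gamma_{\{i,j\}}\Gamma_{B\triangle(A\setminus\{i,j\})}-(p-2)\sum_{i\in A}\mu_i\Gamma_{B\triangle(A\setminus\{i\})}-\tfrac{(p-1)(p-2)}4\Gamma_{A\triangle B}, \tag{4}$$
where $p=|A|\ge3$ and $B\subset[n]$.

The cases $B=A$ and $B=\emptyset$ of (4) are the Casimir identities of [DGV, Lemmas 9 and 12].

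For $\tau\in\operatorname{Irr}W$, let $R\otimes\tau$ be the standard $H$-module. Let $\lambda_\tau$ be the scalar by which $\frac n2+\sum\kappa_\alpha s_\alpha$ acts on $\tau$. For a simple $\mathrm{Cl}$-module $S$, the **Dunkl monogenics** of degree $k$ form the $\mathfrak S$-module
$$\mathcal M_k(\tau,S)=\ker D\cap(R_k\otimes\tau\otimes S).$$
Modules are not assumed to be $\mathbb Z_2$-graded. Consider two conditions.

- **(G1)** For every parabolic subgroup $W'$ with $1\le\dim V^{W'}\le3$, the Cherednik algebra $H_\kappa(W')$ of $W'$ acting on $(V^{W'})^\perp$ has no nonzero finite-dimensional module.
- **(G2)** All $R\otimes\tau$ are simple, and $\lambda_\tau+\lambda_{\tau'}\notin\mathbb Z_{\le2}$ for all $\tau,\tau'$.

For $n\ge4$ both hold outside a countable union of hyperplanes that miss $\kappa=0$. Indeed, by $\mathfrak{sl}_2$-theory a finite-dimensional $H_\kappa(W')$-module forces one of the numbers $\lambda_\tau$ of $W'$ to lie in $\mathbb Z_{\le0}$. A reducible standard module forces some $\lambda_{\tau'}-\lambda_\tau\in\mathbb Z_{>0}$.

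**Theorem 3.** Let $n\ge4$ and assume (G1).

(a) Every finite-dimensional simple $\mathfrak S$-module is a composition factor of some $\mathcal M_k(\tau,S)$.

(b) If (G2) also holds, the $\mathcal M_k(\tau,S)$ are simple and pairwise non-isomorphic, of dimension $\binom{k+n-2}{k}\dim\tau\dim S$. They are therefore a complete list of the finite-dimensional simple modules.

For $\mathbb Z_2^n$, condition (G1) holds when at most $n-4$ of the $\mu_i$ lie in $\frac12+\mathbb Z$. Under (G1) and (G2), the algebra $\mathcal B_n$ thus has exactly $2^n$ simple modules of dimension $\binom{k+n-2}k$ for each $k\ge0$, and no other finite-dimensional ones. The bound $n\ge4$ is sharp (Section 4). We do not classify the modules of the larger algebra $\mathcal A_n$.

## 2. The relations hold

Put $q=X^2=\sum x_i^2$, $\Delta=D^2$ and $h=\frac12\{D,X\}$. We use the standard relations
$$[h,x_i]=x_i,\quad [h,T_i]=-T_i,\quad [T_i,q]=2x_i,\quad[\Delta,x_i]=2T_i,\quad[\Delta,q]=4h .$$
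"Weight" will always mean eigenvalue of $h$. The space $R_k\otimes\tau$ has weight $\lambda_\tau+k$.

The Lie algebra $\mathfrak g=\langle q,h,\Delta\rangle\cong\mathfrak{sl}_2$ acts locally finitely on $H$ by commutators. Its centralizer $\mathfrak A\subset H$ is generated by $W$ and the $L_{ij}$ [CD]. This is the first fundamental theorem for $SL_2$, applied to $\operatorname{gr}H$. We have $\mathfrak S\subset\mathfrak C:=\mathfrak A\otimes\mathrm{Cl}$.

Let $\delta_X,\delta_D$ be the supercommutators with $X,D$. Following Oste [Os], define
$$P=1-\tfrac12\delta_D\delta_X\quad\text{on }\mathfrak C .$$
For $c\in\mathfrak C$ we have
$$\delta_D^2\delta_Xc=[\Delta,\delta_Xc]=2\delta_Dc,\qquad \delta_X\delta_D\delta_Xc=-[q,\delta_Dc]=2\delta_Xc.$$
So $P$ projects $\mathfrak C$ onto $\mathfrak S$. By the Leibniz rule it is a map of $\mathfrak S$-bimodules.

For $a,b\in\mathrm{Cl}$,
$$\delta_Xa=2\sum_jx_j\iota_ja,\qquad \delta_D(x_jb)=\sum_i(g_{ij}e_ib+2x_jT_i\iota_ib).$$
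Also $\sum_ig_{ij}e_i=e_j+2\sigma_j$, and $\sum_je_j\iota_j$ acts on $\Lambda^p$ as $p$. Hence $O(a)=-\frac12P(a)$. This gives $O(a)\in\mathfrak S$ and (R0).

The anticommutator $\{\sigma_i,e_j\}=g_{ij}-\delta_{ij}$ is symmetric in $i,j$. So (1) gives two expressions for $L_{ij}$:
$$L_{ij}=O_{ij}-\sigma_ie_j+\sigma_je_i-\tfrac12e_ie_j=O_{ij}-e_i\sigma_j+e_j\sigma_i-\tfrac12e_ie_j. \tag{5}$$
In the identity $L_{ij}b=bL_{ij}$, insert the first expression on the left and the second on the right. Applying $-\frac12P$ gives (R1).

Now substitute the first expression into (1). For $a\in\Lambda^p$ we have $\sum_je_j\iota_j\iota_ia=(p-1)\iota_ia$ and $\sum_{i<j}e_ie_j\iota_j\iota_ia=\binom p2a$. Therefore (compare [DOV, Os])
$$O(a)=\sum_{i<j}O_{ij}\,\iota_j\iota_ia-(p-2)\sum_i\sigma_i\,\iota_ia-\tfrac{(p-1)(p-2)}4a .$$
Multiplying on the right by $b$ and applying $-\frac12P$ gives (R2).

We also recover Oste's generation theorem. Let $\mathfrak S'$ be the subalgebra generated by $\mathcal W$ and $O(\mathrm{Cl})$. The elements $L_{ij}$ and $w$ lie in $\mathfrak S'\cdot\mathrm{Cl}$ and commute with $\mathrm{Cl}$. So $\mathfrak S'\cdot\mathrm{Cl}$ is stable under right multiplication by them, and equals $\mathfrak C$. Applying $P$ gives
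$$\mathfrak S'=\mathfrak S,\qquad \mathfrak C=\mathfrak S\cdot\mathrm{Cl}. \tag{6}$$

## 3. Proof of Theorem 1

Let $\mathcal U$ be the abstract algebra defined by (R0)–(R2). It surjects onto $\mathfrak S$. It suffices to show that the proposed basis spans $\mathcal U$ and is independent in $\mathfrak S$.

**Spanning.** Let $\mathcal U_m$ be the span of $O(\mathrm{Cl})^m\mathcal W$. By (R0) this is an algebra filtration, and $O(\Lambda^0+\Lambda^1)\subset\mathcal U_0$. By (R1), the $O_{ij}$ commute with all $O(b)$ in $\operatorname{gr}\mathcal U$.

In a product of $m$ factors, apply (R2) from left to right. Modulo $\mathcal U_{m-1}$, this makes the first $m-1$ factors of the form $O_{ij}$. So $\mathcal U_m/\mathcal U_{m-1}$ is generated, as a right $\mathcal W$-module, by the images of the product maps
$$\Lambda^p\otimes(\Lambda^2)^{\otimes(m-1)}\longrightarrow\mathcal U_m/\mathcal U_{m-1},\qquad 2\le p\le n. \tag{7}$$

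For $a'\in\Lambda^p$ we have $\sum_{i<j}O_{ij}O(\iota_j\iota_ia')\in\mathcal U_1$. This is clear for $p=2$, and follows from (R2) with $b=1$ for $p\ge3$. For $a\in\Lambda^{p+1}$,
$$(\iota_j\iota_ia)e_l=(\iota_j\iota_ia)\wedge e_l+(-1)^p\iota_j\iota_i\iota_la .$$
So (R2) with $b=e_l$ gives
$$\sum_{i<j}O_{ij}\,O\big((\iota_j\iota_ia)\wedge e_l\big)\in\mathcal U_1 .$$
Thus the product map $\Lambda^2\otimes\Lambda^p\to\mathcal U_2/\mathcal U_1$ kills the image of the $GL(V)$-map
$$G:\Lambda^{p+1}\otimes V\to\Lambda^2\otimes\Lambda^p,\qquad a\otimes v\mapsto\sum_{i<j}e_ie_j\otimes\big((\iota_j\iota_ia)\wedge v\big).$$

Regard $\Lambda V\otimes\Lambda V=\Lambda(V\otimes\mathbb C^2)$ as an $\mathfrak{sl}_2$-module. Then $G$ is the $(p-1)$-st divided power of the lowering operator, applied to the eigenspace $\Lambda^{p+1}\otimes\Lambda^1$ of eigenvalue $p$ for the Cartan generator. Hence $G$ is injective. Pieri's rule gives the multiplicity-free decomposition
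$$\Lambda^2\otimes\Lambda^p\cong\mathbb S_{(2,2,1^{p-2})}V\oplus(\Lambda^{p+1}\otimes V).$$
So $\operatorname{im}G$ is the whole kernel of the projection onto the Schur module $\mathbb S_{(2,2,1^{p-2})}V$.

The straightening theorem [Fu, §8.1] says that the quotient of a tensor product of exterior powers by these two-column kernels has a basis indexed by semistandard tableaux. The map (7) kills all these kernels, because its factors commute in $\operatorname{gr}\mathcal U$. The semistandard tableaux of shape $(m,m,1^{p-2})$ give exactly the products in (3) with $|A|=p$. Induction on $m$ proves spanning.

**Independence.** Work in $\operatorname{gr}H\otimes\mathrm{Cl}$. Different $w$ contribute to different direct summands, and the Clifford factor of $\tilde w$ is invertible. So we may take $w=1$.

Order monomials lexicographically with $x_1>\dots>x_n>\xi_1>\dots>\xi_n$. By (1), the product (3) has degree $2m$, and the leading term of its symbol is
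$$x_{i_1}\cdots x_{i_m}\,\xi_{j_1}\cdots\xi_{j_m}\otimes e_{A\setminus\{i_1,j_1\}} .$$
This term determines both weakly increasing sequences, and then $A$. The leading terms are therefore distinct elements of the standard basis of $\mathbb C[x,\xi]\otimes\mathrm{Cl}$, which proves independence. ∎

## 4. Proof of Theorem 2

Let $r_i$ be the coordinate reflections and $\epsilon_i=r_ie_i$. Then $\sigma_i=\mu_i\epsilon_i$, and $e_i\mapsto\epsilon_i$ defines an isomorphism $\phi:\mathrm{Cl}\to\mathcal W$. For $i\in A$ we have $\iota_ie_A=e_ie_A$. So (1) reads $O_A=\Gamma_A\phi(e_A)$, where
$$\Gamma_A=\Big(\sum_{i<j\in A}L_{ij}e_je_i+\sum_{i\in A}\mu_ir_i+\frac{|A|-1}2\Big)\prod_{i\in A}r_i .$$
These are the operators of [DGV]. Make this change of generators in Theorem 1.

- (R0) says that $\Gamma_\emptyset=-\frac12$, $\Gamma_{\{i\}}=\mu_i$, and that the $\Gamma_A$ commute with $\mathcal W$.
- (R1) with $b=e_B$, after cancelling $\phi(e_ie_je_B)$, becomes
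$$\Gamma_{\{i,j\}}\Gamma_B-\eta\,\Gamma_B\Gamma_{\{i,j\}}=(1-\eta)\big(\tfrac12\Gamma_{B\triangle\{i,j\}}+\mu_i\Gamma_{B\triangle\{j\}}+\mu_j\Gamma_{B\triangle\{i\}}\big),$$
where $\eta=(-1)^{|B\cap\{i,j\}|}$. This is (2) for $A=\{i,j\}$.
- (R2) with $a=e_A$ and $b=e_B$, after cancelling $\phi(e_Ae_B)$, becomes (4).

Hence $\mathfrak S=\mathcal B_n\otimes\mathcal W$, and these relations present $\mathcal B_n$. All of (2) holds in $\mathcal B_n$ by [DGV], so (4) generates the kernel.

To see that the kernel is nonzero, choose a root $t_i$ of $t^2-2\mu_it-2$ with $|t_i|^2\ge2$. This is possible because the product of the roots is $-2$. Put $t_A=\prod_{i\in A}t_i$ and
$$\chi_A=\tfrac12t_A-t_A^{-1}.$$
Then $\chi_\emptyset=-\frac12$ and $\chi_{\{i\}}=\mu_i$. With $u=t_{A\setminus B}$ and $v=t_{B\setminus A}$,
$$\chi_A\chi_B-\chi_{A\cap B}\chi_{A\cup B}=\tfrac12(u-u^{-1})(v-v^{-1})=\chi_{A\setminus B}\chi_{B\setminus A}+\tfrac12\chi_{A\triangle B}.$$
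So $\chi$ is a character of $\mathcal A_n$.

Relation (4) with $A=B=[3]$ says $\sum_{I\subset[3]}(-1)^{|I|}\Gamma_I^2=0$. But
$$\sum_{I\subset[3]}(-1)^{|I|}\chi_I^2=\big(1-\tfrac14t_1^2t_2^2t_3^2\big)\prod_{i=1}^3(1-t_i^{-2})\ne0 .$$
So $\chi$ does not factor through $\mathcal B_n$. ∎

**Sharpness of $n\ge4$ in Theorem 3.** For $n=3$, the rule $\Gamma_{[3]\setminus A}=\Gamma_A$, with $\Gamma_\emptyset=-\frac12$ and $\Gamma_{\{i\}}=\mu_i$, satisfies the relations above. It defines a character of $\mathcal B_3$ with $\Gamma_{[3]}=-\frac12$. On monogenics $\Gamma_{[3]}$ acts by $\pm(k+1\pm\mu_1\pm\mu_2\pm\mu_3)$, which is never $-\frac12$ for generic $\mu$.

## 5. Proof of Theorem 3(a)

We first treat the spinless algebra.

**Proposition 4.** Under (G1), every finite-dimensional simple $\mathfrak A$-module $M$ is a composition factor of some $R_k\otimes\tau$.

We realize $M$ on the quadric $q=0$ and then extend off the quadric. The extension step is modelled on Grothendieck's proof of the Lefschetz theorems. We use the following known facts.

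**(F1)** Category $\mathcal O$ consists of the finitely generated $H$-modules on which the $T_i$ act locally nilpotently. Its objects have finite length, and its simple objects are quotients of the $R\otimes\tau$ [GGOR].

**(F2)** Let $L$ be a simple $H$-module. The associated variety of $H/\operatorname{Ann}L$ has dimension $2\dim V^{W'}$ for a parabolic subgroup $W'$ such that $H_\kappa(W')$ has a nonzero finite-dimensional module ([Gi] and [Lo1, Theorem 1.3.1]). Moreover $\operatorname{GKdim}L\ge\dim V^{W'}$ [Lo2, Theorems 1.1 and 1.3]. So under (G1), either $\dim L<\infty$ or $\operatorname{GKdim}L\ge4$.

**(F3)** Let $\mathcal F$ be a coherent sheaf of pure dimension $d$ on projective space. Let $Z$ be closed of dimension at most $d-2$, and let $j$ be the inclusion of its complement. Then $j_*j^*\mathcal F$ is coherent and has depth at least $2$ at the points of $Z$ [EGA, §§5.10–5.11].

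**(F4)** Suppose a coherent sheaf $\mathcal F'$ on projective space has depth at least $2$ at all closed points. Then $H^0(\mathcal F'(k))=0$ for $k\ll0$, and $H^1(\mathcal F'(k))=0$ for $|k|\gg0$ [Se].

By (F1), it suffices to show that $M$ is an $\mathfrak A$-subquotient of a module in $\mathcal O$.

### Step 1. There is a simple $H$-module $L\supset M$ such that $qM=0$ and $h$ is a scalar on $M$

The module $H\otimes_{\mathfrak A}M$ is nonzero, because $\mathfrak A=H^{\mathfrak g}$ is a bimodule direct summand of $H$. It has a commuting right $\mathfrak g$-action $(a\otimes m)z=az\otimes m$. Let $N$ be a simple quotient of this finitely generated bimodule. Then $M$ embeds in $N$. The action $\operatorname{ad}z(v)=zv-vz$ is locally finite on $N$ and vanishes on $M$.

The Casimir element $\Omega=h(h+2)-\Delta q$ is central in $\mathfrak A$. So it acts on the right of $N$ by a scalar $\omega$.

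We claim that $Nq\ne N$. The vectors killed on the right by a power of $q$ form a sub-bimodule, so there are two cases.

- *The right action of $q$ is injective.* Suppose $0\ne m=vq\in M$. Injectivity gives $\operatorname{ad}q(v)=0$ and $\operatorname{ad}h(v)=-2v$. This is impossible in a locally finite $\mathfrak{sl}_2$-module.
- *The right action of $q$ is locally nilpotent.* Conjugating by the adjoint action of $SL_2$, so is that of $\Delta$. Then $N$ is a direct sum of finite-dimensional right $\mathfrak g$-modules, so $Nq\ne N$.

On $N/Nq$ the right action of $h$ satisfies $h(h+2)=\omega$. So $N/(Nq+N(h-\lambda))\neq0$ for some $\lambda$. Any simple quotient $L$ of this $H$-module is generated by the image of $M$, and has the required properties.

### Step 2. A coherent sheaf of dimension at least 2

The module $L=HM$ is graded by weights in $\lambda+\mathbb Z$, and $q$ acts locally nilpotently on it.

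For $f\in R^W$, the operator $\operatorname{ad}f$ is locally nilpotent on $H$. So localizations of $H$-modules at $f$ are $H$-modules. Also, the vectors killed by a power of a given ideal of $R^W$ form a submodule. Since $L$ is simple, the supports in $V$ of all its nonzero vectors have the same image in $V/W$. Call their common dimension $d+1$.

If the support is $\{0\}$, twist $L$ by the automorphism $x_i\mapsto T_i$, $T_i\mapsto-x_i$. It fixes $\mathfrak A$ pointwise and puts $L$ in $\mathcal O$, so we are done. Assume from now on that $d\ge0$. Then $L$ is infinite-dimensional.

Let $f=\sum f_ix_i\in R^W$ be homogeneous of positive degree. The sets $\{f\ne0\}$ cover $V\setminus0$. The operator $\partial=(2f)^{-1}\sum f_iT_i$ satisfies $[\partial,q]=1$. For any $H$-module $K$ on which $q$ is locally nilpotent, Kashiwara's lemma for the first Weyl algebra gives
$$K_f=\bigoplus_{t\ge0}\partial^t\ker(q|K_f),\qquad qK_f=K_f. \tag{8}$$

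Put $F=\ker(q|L)$. We claim that $F_f=(RM)_f$. The spaces $G_m=R_f\,\mathbb C[T]_{\le m}M$ exhaust $L_f$. They are stable under $R_f$, $W$ and the $L_{ij}$. Since
$$T_i=2x_i\partial+f^{-1}\sum_jf_jL_{ji}$$
and $[\partial,R_f]\subset R_f\,\mathbb CW$, we get $G_{m+1}\subset G_m+\partial G_m$. Hence $L_f=\sum_t\partial^tG_0$. As $G_0\subset F_f$, comparison with (8) proves the claim.

So $F$ defines a coherent $W$-equivariant sheaf $\mathcal F$ on $\mathbb P^{n-1}$, of pure dimension $d$, and
$$RM\subset F\subset\bigoplus_kH^0(\mathcal F(k)).$$
In particular $F$ has infinitely many weights, and its space of weight $\lambda+k$ has dimension at most a constant times $(1+|k|)^d$.

The space $H_{\le m}M$ is killed by $q^{m+1}$, and its weights are within $m$ of $\lambda$. The map $q^t$ embeds $\ker q^{t+1}/\ker q^t$ in $F$. So $\dim H_{\le m}M$ is at most a constant times $m^{d+2}$. By (F2), $d\ge2$.

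### Step 3. An enlargement of $L$ on which $q$ is almost surjective

Let $Z$ be the locus where $\mathcal F$ is not Cohen–Macaulay. It is closed and $W$-stable, and $\dim Z\le d-2$ by purity. Let $U\subset V\setminus0$ be the preimage of its complement. Put $K=\Gamma(U,\widetilde L)$, where $\widetilde L$ is the quasi-coherent sheaf of $L$ on $V$.

Cover $U$ by finitely many sets $\{f_a\neq0\}$, with $f_a$ homogeneous and invariant. Then
$$K=\ker\Big(\bigoplus_a L_{f_a}\to\bigoplus_{a,b} L_{f_af_b}\Big).$$
So $K$ is an $H$-module, graded by weights, on which $q$ is locally nilpotent. It contains $L$, since no nonzero vector of $L$ is supported outside $U$. Moreover
$$F':=\ker(q|K)=\bigoplus_kH^0(\mathcal F'(k)),\qquad\mathcal F'=j_*j^*\mathcal F .$$
By (F3) and $d\ge2$, the sheaf $\mathcal F'$ is coherent of depth at least $2$ at all closed points. By (F4), the weights of $F'$ are bounded below.

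By (8), the sequence $0\to\widetilde{F'}\to\widetilde K\xrightarrow{q}\widetilde K\to0$ is exact on $V\setminus0$. Since $\Gamma(V\setminus0,\widetilde K)=K$, we obtain
$$K/qK\hookrightarrow H^1(V\setminus0,\widetilde{F'})=\bigoplus_kH^1(\mathcal F'(k)).$$
By (F4), $K/qK$ is finite-dimensional.

The element $\Omega$ acts locally finitely on $K$, because $h$ is diagonalizable and $q$ is locally nilpotent. So $q$ is surjective on all but finitely many generalized eigenspaces of $\Omega$. On vectors of weight $\nu$ in $F$, the element $\Omega$ acts by $\nu(\nu+2)$, and infinitely many $\nu$ occur. Hence there are weight vectors $v_t\in K$ with
$$0\ne v_0\in L,\qquad qv_{t+1}=v_t\quad(t\ge0). \tag{9}$$

### Step 4. Passing to category $\mathcal O$

Consider the coinduced $H[q^{-1}]$-module $\operatorname{Hom}_H(H[q^{-1}],K)$. The map $\varphi\mapsto(\varphi(q^{-t}))_{t\ge0}$ identifies it with the space of sequences $(u_t)$ in $K$ such that $qu_{t+1}=u_t$. A sequence has weight $\nu$ exactly when each $u_t$ has weight $\nu-2t$.

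Let $E$ be the submodule spanned by the weight vectors. Let $\rho:E\to K$ be the $H$-linear map $(u_t)\mapsto u_0$. By (9), its image meets $L$ nontrivially, so it contains $L$.

The first nonzero entry of a sequence in $\ker\rho$ lies in $F'$. So the weights of $\ker\rho$ are bounded below, and its finitely generated submodules lie in $\mathcal O$.

Since $q$ is invertible on $E$ and $qM=0$, multiplication by $q$ embeds $\rho^{-1}(M)$ in $\ker\rho$. This embedding is $\mathfrak A$-linear. So $M$ is an $\mathfrak A$-subquotient of $\ker\rho$, and hence of a finitely generated submodule. This proves Proposition 4. ∎

### Deduction of Theorem 3(a)

Let $M$ be a finite-dimensional simple $\mathfrak S$-module. By (6), the $\mathfrak C$-module $\operatorname{Hom}_{\mathfrak S}(\mathfrak C,M)$ is finite-dimensional. The map $m\mapsto(c\mapsto P(c)m)$ embeds $M$ in it $\mathfrak S$-linearly.

The finite-dimensional simple $\mathfrak C$-modules are the $M'\otimes S$ with $M'$ simple over $\mathfrak A$. By Proposition 4, $M$ is therefore a composition factor of some $R_k\otimes\tau\otimes S$.

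Let $S^-$ be $S$ twisted by $e_i\mapsto-e_i$. There is an exact sequence of $\mathfrak S$-modules
$$0\to\mathcal M_k(\tau,S)\to R_k\otimes\tau\otimes S\xrightarrow{D}R_{k-1}\otimes\tau\otimes S^- .$$
Induction on $k$ finishes the proof. ∎

## 6. Proof of Theorem 3(b)

By (G2), the $H\otimes\mathrm{Cl}$-modules $R\otimes\tau\otimes S$ are simple and pairwise non-isomorphic. Let $Y$ be a finite direct sum of them. No weight of $Y$ lies in $\{1,\frac12,0,-\frac12,\dots\}$.

Let $\mathcal H^\nu$ and $\mathcal M^\nu$ be the weight-$\nu$ parts of $\ker\Delta$ and $\ker D$. For $v\in\mathcal H^\nu$,
$$\Delta q^tv=4t(\nu+t-1)q^{t-1}v.$$
It follows by induction on the degree that $Y=\ker\Delta\oplus qY$ and that $\Delta$ is surjective. Then $D$ is surjective too, which gives the dimension formula. Let $\pi$ be the projection onto $\ker\Delta$ along $qY$.

**Lemma 5.** If $M\subset\mathcal M^\nu$ is an $\mathfrak S$-submodule, then $(H\otimes\mathrm{Cl})M\cap\mathcal M^\nu=M$.

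*Proof.* **First we show $\mathfrak CM\cap\mathcal M^\nu=M$.** The sCasimir $\Sigma=\frac12([D,X]-1)\in\mathfrak C$ anticommutes with $X$ and $D$. It acts on $\mathcal M^\nu$ by $\nu-\frac12$. So
$$\varepsilon=\tfrac12+\frac{\Sigma}{2\nu-1}$$
is the identity on $\mathcal M^\nu$ and kills $X\mathcal M^\nu$. For $c\in\mathfrak C$ and $m\in M$, the definition of $P$ now gives
$$P(c\varepsilon)m=(1-\tfrac12DX)\,cm .$$
Thus $1-\frac12DX$ maps $\mathfrak CM$ into $M$. On $\mathcal M^\nu$ it is the nonzero scalar $1-\nu$, which proves the claim.

**Next we show $HN\cap\mathcal H^\nu=N$ for every $\mathfrak A$-submodule $N\subset\mathcal H^\nu$.** The element
$$b_{ij}=(x_iT_j+T_ix_j)h-x_ix_j\Delta-T_iT_jq$$
commutes with $h$ and $q$, so it lies in $\mathfrak A$. Since $[T_iT_j,q]=2(x_iT_j+T_ix_j)$, for $v\in N$ we get
$$b_{ij}v=\pi(b_{ij}v)=(\nu-2)\,\pi\big((2x_iT_j-L_{ij}+g_{ij})v\big).$$
So $\pi(x_iT_jN)\subset N$ if $\nu\ne2$. If $\nu=2$, then $T_jN=0$ because $1$ is not a weight, and the inclusion still holds.

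The space $N'=\sum_jT_jN$ is an $\mathfrak A$-submodule of $\mathcal H^{\nu-1}$. Also $\pi x_i=\pi x_i\pi$. Induction on $k$, for all $N$ and $\nu$ at once, gives
$$\pi(R_k\,\mathbb C[T]_kN)\subset\sum_i\pi\big(x_i\,\pi(R_{k-1}\mathbb C[T]_{k-1}N')\big)\subset\sum_i\pi(x_iN')\subset N .$$
The weight-$\nu$ part of $HN$ is $\sum_kR_k\mathbb C[T]_kN$, so the second claim follows. Applying it to $N=\mathfrak CM$ proves the lemma. ∎

Take $Y$ simple. The lemma shows that each $\mathcal M_k(\tau,S)$ is simple.

Now suppose $\mathcal M_k(\tau,S)\cong\mathcal M_{k'}(\tau',S')$, and let $\nu,\nu'$ be their weights. Since $\Sigma^2\in\mathfrak S$, we have $(\nu-\frac12)^2=(\nu'-\frac12)^2$. Condition (G2) excludes $\nu+\nu'=1$, so $\nu=\nu'$.

Let $Y$ be the direct sum of the two ambient simple modules. Apply Lemma 5 to the graph of the isomorphism. The graph generates a submodule different from $0$, from $Y$, and from both summands. So the summands are isomorphic. Hence $\tau\cong\tau'$, $S\cong S'$ and $k=k'$. ∎
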